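\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\MCG}{MCG}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\id}{\mathrm{id}}
\def\ti{\tilde}

\title{Fixed points of abelian actions on $S^2$\\ via a closing lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Franks, Handel and Parwani that
an abelian group of orientation preserving $C^1$ diffeomorphisms of
$S^2$ has an orbit with at most two points, and has a global fixed point
exactly when Handel's invariant $w$ vanishes on it. We also prove their
fixed point theorem for the plane. Normal forms relative to infinite
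sets are replaced by an elementary closing lemma, so that
Nielsen--Thurston theory is needed only on finitely punctured spheres.
\end{abstract}

\section{Introduction and Notation}

For a group $G$ acting on a surface we write $\Fix(G)$ for the set of
{\em global fixed points}, those fixed by all of $G$. This paper
concerns abelian subgroups of $\Diff^1_+(S)$, the group of $C^1$
diffeomorphisms of $S$ that preserve orientation, when $S$ is the sphere
or the plane.

Commuting diffeomorphisms of $S^2$ that are $C^1$-close to the identity
have a common fixed point, by a theorem of Bonatti \cite{Bon}. Two half
turns about perpendicular axes show that some hypothesis is needed.
Handel \cite{Ha} found the right one for a pair of commuting
diffeomorphisms $f,g$. Join the identity to $f$ and to $g$ by isotopies
$f_t$ and $g_t$, and let $w(f,g)$ be the class of the loop $[f_t,g_t]$
in $\pi_1(\Homeo_+(S^2))\cong\Z/2\Z$. He proved that $f$ and $g$ share
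a fixed point if $w(f,g)=0$. The general case was settled by Franks,
Handel and Parwani \cite{FHP}.

\begin{thm}\label{sphere}
Let $G\subset\Diff^1_+(S^2)$ be an abelian group. Then some subgroup of
$G$ of index one or two has a global fixed point. The group $G$ itself
has one if and only if $w$ vanishes on $G\times G$.
\end{thm}

Their proof goes through the following extension of Brouwer's theorem,
and so does ours.

\begin{thm}\label{plane}
A finitely generated abelian group $G\subset\Diff^1_+(\R^2)$ that
preserves a non-empty compact set has a global fixed point.
\end{thm}

The proof in \cite{FHP} rests on a Thurston normal form for the group
relative to infinite compact sets, built from maximal subsurfaces whose
existence and uniqueness must first be established. Rib\'on's extension
to nilpotent groups \cite{Ri} uses the same method. B\'eguin, Firmo,
Le~Calvez and Miernowski \cite{BFLM}, who apply both theorems, remark on
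their dependence on this non-compact Thurston theory.

Our purpose is to do without it. Suppose that $G=\langle H,g\rangle$,
that $K=\Fix(H)$ is compact, and that $g$ fixes no point of $K$. Each
generator of $H$ is isotopic rel $K$ to a map that is the identity near
$K$. Hence {\em a perturbation of $g$ supported near $K$ still commutes
with $H$ up to isotopy}. We use such a perturbation to close up finitely
many orbits of $g$ into a finite set $P\subset K$, and obtain an abelian
group of mapping classes rel $P$. The classical theory then lifts $H$
to a plane in which it has a compact invariant set. If $P$ is well
spread out in $K$, part of this set survives in a further cover where
$H$ has no fixed point, and this contradicts the inductive hypothesis.
The induction needs no information about where the fixed points lie, and
the sphere needs no induction of its own.

The argument just described, Lemma~\ref{main step}, is what is new here.
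Several supporting ideas are not. Lifting the group along a Nielsen
class, and singling out the case of a compact fixed set, come from
\cite{Ha} and \cite{FHP}. Proposition~\ref{finite} is the finite type
case of arguments in those papers. Lemma~\ref{straighten} is due to
Handel \cite[Lemma 4.1]{Ha}; see also \cite{FH}. Closing up an orbit of
a single map appears in \cite[Proposition 5.3]{FHP}, which builds on
Gambaudo \cite{Ga}, and Lemma~\ref{tight exists} is a variant of that
proposition. The reduction to finitely generated groups is also from
\cite{FHP}. All of these are proved below. Apart from standard surface
topology and the fixed point index, we quote only Brouwer's theorem, the
theorems of Kneser and Smale, and the classical facts collected in
Theorem~\ref{NT}.

All homeomorphisms preserve orientation. We regard $\R^2$ as
$S^2\setminus\{\infty\}$, extend its homeomorphisms so that they fix
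$\infty$, and measure distances in $S^2$. If $C$ is a compact subset of
$S$, then $C^+$ means $C\cup\{\infty\}$ when $S=\R^2$ and $C$ when
$S=S^2$. The universal cover of a connected proper open subset of $S^2$
is diffeomorphic to $\R^2$, and we identify the two freely. An isotopy
$f_t$ is {\em rel $X$} if $f_t(x)$ is independent of $t$ for each
$x\in X$. Any lift of it is then rel the preimage of $X$.

\section{Nielsen Classes}

Let $C\subset S^2$ be a compact set with at least two points, and let
$f$ be a homeomorphism of $S^2$ that preserves $C$. In this section we
assume that {\em each fixed point of $f$ in $C$ is isolated in $C$}.

Given $y\in\Fix(f)\setminus C$, let $\ti f$ be a lift of $f$ that fixes
a lift $\ti y$ of $y$ in the universal cover of the component of
$S^2\setminus C$ containing $y$. The projection of $\Fix(\ti f)$ is the
{\em Nielsen class} of $y$ rel $C$. These classes partition
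$\Fix(f)\setminus C$. The projection takes a neighborhood of $\ti y$ in
$\Fix(\ti f)$ homeomorphically onto a neighborhood of $y$ in $\Fix(f)$,
so each class is open, and hence closed, in $\Fix(f)\setminus C$.

Call a lift {\em tight} if it commutes with no non-trivial covering
translation. A lift whose fixed set is non-empty and compact is tight.
We call $y$ and its class {\em tight} if the lift $\ti f$ above is
tight. This means that no essential loop in $S^2\setminus C$ based at
$y$ is homotopic rel $y$ to its image under $f$.

\begin{lemma}\label{tight}
\begin{enumerate}
\item The map $f$ has finitely many tight classes, and the fixed set of
a tight lift is compact.
\item Let $G$ be an abelian group of homeomorphisms that preserves $C$
and contains $f$, and let $\ti f$ be tight. If each $h\in G$ has a lift
$\ti h$ commuting with $\ti f$, then $h\mapsto\ti h$ is a homomorphism.
Such lifts exist if $\Fix(\ti f)$ projects to a non-empty $G$-invariant
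class.
\item Suppose that $C$ is finite, that $f_t$ is an isotopy rel $C$ with
$f_0=f$, and that $\ti f_t$ is a lift of it with $\ti f_0$ tight. Then
each $\ti f_t$ is tight, and its total fixed point index is independent
of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p\in C$ be fixed. Choose disks $V\subset V'$ about $p$ with
$V'\cap C=\{p\}$ and $f(V)\subset V'$. A fixed point
$y\in V\setminus\{p\}$ lies on a circle around $p$ in $V$. This circle
is essential in $S^2\setminus C$, and it is homotopic rel $y$ to its
image in $V'\setminus\{p\}$. So $y$ is not tight. Thus the tight fixed
points do not accumulate on $C$. They therefore form a compact set,
which is the union of finitely many compact classes.

A lift commutes with any covering translation that takes one of its
fixed points to another. So the fixed set of a tight lift projects
injectively, and hence homeomorphically, onto its class.

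(2) Tightness makes $\ti h$ unique, which gives the first assertion. If
$h$ preserves the class, choose $\ti h$ taking some fixed point of
$\ti f$ to a fixed point of $\ti f$. Then $\ti h\ti f\ti h^{-1}$ and
$\ti f$ are lifts of $f$ that agree at a point, so they are equal.

(3) The automorphism $T\mapsto\ti f_tT\ti f_t^{-1}$ of the covering
group does not depend on $t$, so each $\ti f_t$ is tight. The disks in
(1) can be chosen independently of $t$. The argument of (1), applied to
$(y,t)\mapsto(f_t(y),t)$, then shows that $\bigcup_t\Fix(\ti f_t)$ is
compact. The homotopy invariance of the index completes the proof.
\end{proof}

\section{Finite Invariant Sets}

For a finite set $P\subset S^2$, let $\MCG(S^2,P)$ be the group of
isotopy classes rel $P$ of homeomorphisms that preserve $P$. A
{\em multicurve} is a family of disjoint, pairwise non-isotopic simple
closed curves in $S^2\setminus P$, each having at least two points of
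$P$ on either side. Invariance of curves, disks and subsurfaces is
understood up to isotopy in this section. We recall what we need from
Nielsen--Thurston theory.

\begin{thm}\label{NT}
Let $Q\subset S^2$ be finite with $|Q|\ge3$, and let $B$ be a finitely
generated abelian subgroup of $\MCG(S^2,Q)$ that preserves no non-empty
multicurve. Then $B$ is finite or virtually cyclic, and is realized by
an isomorphic group $\Theta$ of homeomorphisms. Each non-trivial
$\theta\in\Theta$ is either pseudo-Anosov or conjugate to a rotation of
finite order. Its fixed points are isolated and have index at most one,
and those outside $Q$ have non-zero index. A lift of $\theta$ to the
universal cover of $S^2\setminus Q$ has at most one fixed point.
\end{thm}

The sources are as follows. A reducible class of infinite order has a
non-empty canonical reduction system, which its centralizer preserves
\cite{BLM}. So each element of $B$ is periodic or pseudo-Anosov
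\cite{Th,FLP}. If all are periodic, then $B$ is finite and is realized
by conformal maps \cite{Ke}. Otherwise $B$ acts properly
discontinuously by translations on the Teichm\"uller axis of a
pseudo-Anosov element \cite{Be}, and is realized by affine maps of the
flat structure that defines this axis; compare \cite{Mc}. For the
statements on fixed points see \cite{JG}.

We note one consequence.
\begin{itemize}
\item[($*$)] {\em If $\Theta$ is non-trivial, it preserves a set of two
points, which can be chosen to contain any given point of
$\Fix(\Theta)$.}
\end{itemize}
Indeed, if $\Theta$ contains a non-trivial rotation, take its two poles.
If not, then $\Theta$ is infinite cyclic, and its generator has at least
two fixed points because their indices add up to two.

\begin{prop}\label{finite}
Let $P\subset S^2$ be finite with $|P|\ge3$, and let $A$ be a finitely
generated abelian subgroup of $\MCG(S^2,P)$. Suppose that either
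\begin{itemize}
\item[(i)] $A$ fixes exactly one point of $P$, or
\item[(ii)] every $A$-orbit in $P$ has at least three points.
\end{itemize}
Then there is a subgroup $A_0$, equal to $A$ in case (i) and of index at
most two in case (ii), with the following property. Each homeomorphism
$f$ whose class lies in $A_0$ can be assigned a lift $\ti f$ to the
universal cover of $S^2\setminus P$ in such a way that:
\begin{enumerate}
\item $f\mapsto\ti f$ is a homomorphism and takes isotopies rel $P$ to
isotopies;
\item every generating set of $A_0$ contains a class $a$ such that
$\Fix(\ti f)$ is non-empty and compact for every representative $f$ of
$a$.
\end{enumerate}
\end{prop}

\begin{proof}
A {\em piece} of a multicurve is a component of its complement in
$S^2\setminus P$. We view a piece as a sphere punctured at its ends, of
which there are at least three. If a group preserves a piece of one of
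its maximal invariant multicurves, then it preserves no non-empty
multicurve in that piece. So Theorem~\ref{NT} realizes its action on the
piece by a group $\Theta$. We first find $A_0$, and a piece $M$ of this
kind, such that the action of $A_0$ on $M$ is realized by a non-trivial
group with a global fixed point $z\in M$.

Call a disk {\em proper} if its boundary misses $P$ and it contains at
least two, but not all, of the points of $P$.

Suppose first that some subgroup $A_0$ of the permitted index preserves
a proper disk $\Delta$ containing no $A_0$-fixed point of $P$. This
always happens in case (i), where we can take the complement of a small
disk about the fixed point. Choose $\Delta$ with $|\Delta\cap P|$
minimal. Take a maximal $A_0$-invariant multicurve, including
$\partial\Delta$ if that curve is not peripheral, and let $M$ be the
outermost piece in $\Delta$. Then $M$ is invariant, and so is the end of
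$M$ corresponding to $\partial\Delta$. No other end is invariant, by the
choice of $\Delta$. Hence $\Theta$ is non-trivial, and ($*$) gives a
second global fixed point $z$, which cannot be an end.

Otherwise we are in case (ii), and no subgroup of index at most two
preserves a proper disk. The pieces of a maximal $A$-invariant
multicurve are the vertices of a finite tree, whose center is invariant.
The center is not an edge, since a subgroup of index at most two would
preserve the two sides of the corresponding curve. So it is a piece $M$.
By our assumptions, every $A$-orbit of ends of $M$ has at least three
elements. The invariant pair given by ($*$) therefore lies in $M$. Let
$z$ be one of its points and let $A_0$ be the stabilizer of $z$. Then
$A_0$ still moves the ends of $M$, so its action is non-trivial.

We now define the lifts. Let $\ti X$ be the universal cover of
$X=S^2\setminus P$, let $\ti M$ be a component of the preimage of $M$,
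and let $\ti z\in\ti M$ lie over $z$. The stabilizer $\Gamma$ of $\ti M$
is the covering group of $M$. It is a non-abelian subgroup of the free
group $\pi_1(X)$, so its centralizer is trivial. For $a\in A_0$, let
$\theta_a\in\Theta$ realize $a$ on $M$, and let $\ti\theta_a$ be its lift
to $\ti M$ that fixes $\ti z$. We claim that each representative $f$ of
$a$ has exactly one lift $\ti f$ that acts on $\Gamma$ by conjugation as
$\ti\theta_a$ does. If $f(M)=M$, lift an isotopy from $\theta_a$ to
$f|_M$ and extend the resulting lift of $f|_M$ to $\ti X$. For any other
representative, lift an isotopy to one that preserves $M$. Uniqueness
holds because the centralizer of $\Gamma$ is trivial. This
characterization of $\ti f$ gives (1).

Every generating set of $A_0$ contains some $a$ with $\theta_a\ne\id$.
Then $\ti z$ is the only fixed point of $\ti\theta_a$, and its index is
non-zero. Let $f$ represent $a$ and preserve $M$. By Lemma~\ref{tight},
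applied to $M$, the map $\ti f|_{\ti M}$ is tight and has a compact
fixed set of non-zero index. It follows that $\ti f$ preserves no
boundary line of $\ti M$, as it would commute with the element of
$\Gamma$ that translates along that line. So $\ti f$ preserves no
component of $\ti X\setminus\ti M$, and all of its fixed points lie in
$\ti M$. Thus $\ti f$ is tight, with a compact fixed set of non-zero
index. By Lemma~\ref{tight}, now applied to $X$, the same holds for
every representative of $a$. This proves (2).
\end{proof}

\section{The invariant $w(f,g)$}

By theorems of Kneser \cite{Kn} and Smale \cite{Sm}, together with the
usual smoothing of $C^1$ maps, the inclusions
$SO(3)\subset\Diff^1_+(S^2)\subset\Homeo_+(S^2)$ induce isomorphisms on
$\pi_0$ and $\pi_1$. Let $\Omega$ be either the space of ordered triples
of distinct points of $S^2$ or the bundle of oriented tangent
directions. In both cases an orbit map $SO(3)\to\Omega$ is a homotopy
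equivalence, so $\Omega$ has a connected double cover $\hat\Omega$.

Let $f,g\in\Diff^1_+(S^2)$ commute. Lift $f_t$ and $g_t$ to
$\hat\Omega$, starting at the identity; for the bundle of directions,
take these isotopies in $\Diff^1_+(S^2)$. The commutator of the
resulting lifts of $f$ and $g$ is the covering translation determined by
the loop $[f_t,g_t]$. The covering involution commutes with all lifts,
so this commutator does not depend on any choices. Hence $w(f,g)$ is
well defined, and {\em $w(f,g)=0$ if and only if the lifts of $f$ and
$g$ to $\hat\Omega$ commute}.

\begin{lemma}\label{w zero}
If commuting $f,g\in\Diff^1_+(S^2)$ have a common fixed point $x$, then
$w(f,g)=0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the bundle of directions. The circle of directions at
$x$ is an orbit of the rotations about $x$, so its preimage in
$\hat\Omega$ is connected. It therefore suffices to know that commuting
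circle homeomorphisms have commuting lifts to $\R$. The commutator of
such lifts is an integer translation, and the integer is zero because
translation numbers are invariant under conjugation.
\end{proof}

\begin{lemma}\label{two points}
Suppose that $w$ vanishes on an abelian group $G\subset\Diff^1_+(S^2)$
that has an orbit $\{x,y\}$ with $x\ne y$. Then $G$ lifts to the
universal cover $\ti\A$ of $\A=S^2\setminus\{x,y\}$ in such a way that
some element has a non-empty compact fixed set.
\end{lemma}

\begin{proof}
Choose $g\in G$ interchanging $x$ and $y$. It has a fixed point in $\A$
by the Lefschetz theorem, so it has a lift $\ti g$ with a fixed point.
If $T$ generates the covering group, then $\ti gT\ti g^{-1}=T^{-1}$, so
$\ti g$ is tight. By Lemma~\ref{tight}, it suffices to show that each
$h\in G$ fixing $x$ and $y$ has a lift that commutes with $\ti g$.

Let $\Omega$ be the space of triples, and embed $\A$ in it by
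$z\mapsto(x,y,z)$. The core circle of $\A$ is an orbit of a circle of
rotations, up to a change of coordinates on $S^2$. So the preimage of
$\A$ in $\hat\Omega$ is the connected double cover
$\hat\A=\ti\A/\langle T^2\rangle$. Let $\sigma$ interchange the first
two entries of a triple, and let $\hat\sigma,\hat g,\hat h$ be lifts to
$\hat\Omega$. Since $h$ is isotopic to the identity through maps that
commute with $\sigma$, the lift $\hat h$ commutes with $\hat\sigma$. It
commutes with $\hat g$ because $w(g,h)=0$. Now $\hat\sigma\hat g$ and
$\hat h$ preserve $\hat\A$ and restrict there to commuting lifts of $g$
and $h$. Hence any lift $\ti h$ to $\ti\A$ satisfies
$\ti g\ti h\ti g^{-1}=T^{2j}\ti h$ for some $j$, and $T^j\ti h$ commutes
with $\ti g$.
\end{proof}

\section{A Closing Lemma}

\begin{lemma}\label{closing}
Let $g$ be a homeomorphism of $S^2$, let $C$ be a compact invariant set,
let $F\subset C$ be finite and non-empty, and let $\epsilon>0$. For every
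sufficiently large $m$ there are a finite set $P$ and a homeomorphism
$\phi$ such that
\[
g^m(F)\subset P\subset C,\qquad \phi g(P)=P,
\]
and $\phi$ is supported in the $\epsilon$-neighborhood of $C$ and moves
each point less than $\epsilon$.
\end{lemma}

\begin{proof}
Put $\delta=\epsilon/(2|F|)$. Every forward orbit approaches its
$\omega$-limit set. So for large $m$, each $a\in g^m(F)$ satisfies
$d(g^k(a),a)<\delta$ for infinitely many $k>0$.

Consider the orbits that meet $g^m(F)$. If such an orbit is finite, put
all of it in $P$. If it is infinite, let $a$ be its earliest point in
$g^m(F)$. Choose $b=g^k(a)$ within $\delta$ of $a$, with $k$ so large
that the segment $\{a,\dots,g^{k-1}(a)\}$ contains every point of
$g^m(F)$ on this orbit, and put this segment in $P$.

The set $g(P)$ is obtained from $P$ by replacing each $a$ with the
corresponding $b$. For each such pair, take a homeomorphism supported in
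the $\delta$-ball about $a$ that sends $b$ to $a$ and fixes every point
of $P\cup g(P)$ other than these two. Let $\phi$ be the composition of
these homeomorphisms, of which there are at most $|F|$.
\end{proof}

Our first application concerns a single map.

\begin{lemma}\label{tight exists}
Let $g$ be a homeomorphism of $S=\R^2$ or $S^2$, and let $C\subset S$ be
a non-empty compact invariant set containing no fixed point of $g^2$.
Then $g$ or $g^2$ has a tight class rel $C^+$.
\end{lemma}

\begin{proof}
Suppose not, and let $e$ stand for either $g$ or $g^2$. We claim that
there are a non-empty finite set $F\subset C$ and a neighborhood $W$ of
$C$ with the following property: each fixed point $y\in S$ of $e$ is the
base point of a loop $\gamma_y$ that is essential in $S\setminus F$ and
is homotopic rel $y$ to $e(\gamma_y)$ in $S\setminus W$.

For a single $y$, take an essential loop $\gamma_y$ in $S\setminus C$
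that is homotopic rel $y$ to its image. Choose $W$ with closure disjoint
from the homotopy. To find $F$, enclose $\gamma_y$ in a compact connected
subsurface of $S\setminus C$, fill in the complementary disks in $S^2$
that miss $C^+$, and choose a point of $C^+$ in each of the others,
using $\infty$ in its disk if $S=\R^2$. The subsurface is a deformation
retract of the complement of these points, and we let $F$ consist of
those that lie in $C$. The same $F$ and $W$ serve for all fixed points
near $y$, if we conjugate $\gamma_y$ by a short arc. When $S=\R^2$, any
$F$ and any bounded $W$ serve for all fixed points near $\infty$, using
circles around $\infty$. The claim follows from the compactness of the
fixed sets of $g$ and $g^2$ in $S^2$.

We may assume that $\overline W$ is compact in $S$ and misses
$\Fix(g^2)$. Apply Lemma~\ref{closing} with $m$ even, and put
$g'=\phi g$. For small $\epsilon$, the maps $g'$ and $g'^2$ agree with
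$g$ and $g^2$ outside $W$ and have no fixed points in $W$. Let $e'$ be
the perturbed map corresponding to $e$, and let $y\in S$ be a fixed point
of $e'$, and so of $e$. Then $e'(\gamma_y)=e(\gamma_y)$ is homotopic rel
$y$ to $\gamma_y$ in $S\setminus P$. Since $g^m$ is a power of $e$, the
loop $\gamma_y$ is homotopic in $S\setminus C$ to $g^m(\gamma_y)$, which
is essential in $S\setminus g^m(F)$. So $\gamma_y$ is essential in
$S\setminus P$. Thus neither $g'$ nor $g'^2$ has a tight fixed point rel
$P^+$.

On the other hand, every $g'$-orbit in $P$ has at least three points.
Proposition~\ref{finite}, applied to the cyclic subgroup of
$\MCG(S^2,P^+)$ generated by $g'$, gives a lift of $g'$ or $g'^2$ with a
non-empty compact fixed set. Such a lift is tight, a contradiction.
\end{proof}

The next lemma will let us apply the closing lemma to one generator of
an abelian group. Apart from Lemma~\ref{w zero}, it is the only place
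where differentiability matters.

\begin{lemma}[Handel]\label{straighten}
Let $h\in\Diff^1_+(\R^2)$, let $K\subset\Fix(h)$ be compact, and let $W$
be a neighborhood of $K$. Then $h$ is isotopic rel
$K\cup(\R^2\setminus W)$ to a homeomorphism that is the identity near
$K$.
\end{lemma}

\begin{proof}
Put $u=h^{-1}$. At an accumulation point of $K$, the derivative $Du$ has
the eigenvalue $1$ and a positive determinant, so it has no negative
eigenvalue. Hence the closed set $K_0\subset K$ where $Du$ has a
negative eigenvalue consists of finitely many isolated points of $K$.
Near $K\setminus K_0$ let $u_t=(1-t)\id+tu$. Near a point of $K_0$,
taken as the origin, let $u_t$ run first along a smooth path in
$GL^+(2,\R)$ from $\id$ to $Du(0)$, and then along the straight segment
from $Du(0)$ to $u$.

Each $u_t$ fixes $K$ pointwise and has an invertible derivative there.
By compactness, there is a neighborhood of $K$ on which all the $u_t$
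are embeddings. The vector fields $\dot u_t\circ u_t^{-1}$ are defined on
a common neighborhood of $K$, are $C^1$, and vanish on $K$. Cutting them
off and integrating gives an isotopy $\psi_t$ of the identity, supported
in $W$, that fixes $K$ and agrees with $u_t$ near $K$. The required
isotopy is $h\psi_t$.
\end{proof}

\section{Proof of Theorem~\ref{plane}}

From now on all actions are by orientation preserving $C^1$
diffeomorphisms. They need not be faithful. Consider the following
statements.
\begin{itemize}
\item[$A_n$:] An action of $\Z^n$ on $\R^2$ has a global fixed point if
some element has a non-empty compact fixed set.
\item[$B_n$:] An action of $\Z^n$ on $\R^2$ has a global fixed point if
it preserves a non-empty compact set.
\end{itemize}
Clearly $B_n$ implies $A_n$. The statement $B_1$ holds by Brouwer's
theorem \cite{Br} that an orientation preserving homeomorphism of the
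plane with a recurrent point has a fixed point. So Theorem~\ref{plane}
follows by induction from the next two lemmas.

\begin{lemma}\label{main step}
For $n\ge2$, $B_{n-1}$ implies $A_n$.
\end{lemma}

\begin{proof}
Let $G=\Z^n$ act as in $A_n$. Choose a basis $h_1,\dots,h_{n-1},g$ such
that some power of $h_1$ has a non-empty compact fixed set, and put
\[
H=\langle h_1,\dots,h_{n-1}\rangle,\qquad K=\Fix(H),\qquad L=\Fix(g).
\]
Then $K$ is compact, and it is non-empty by $B_{n-1}$. Both $K$ and $L$
are $G$-invariant. We suppose that $K\cap L=\emptyset$ and derive a
contradiction.

\medskip\noindent{\bf Step 1.} {\em Closing up orbits of $g$.}
By Lemma~\ref{straighten}, there are isotopies $h_{i,t}$ rel $K\cup L$
from $h_i$ to maps $h_i'$ that are the identity near $K$. Choose a
compact subsurface $N$, disjoint from $L$ and containing $K$ in its
interior, such that each $h_i'$ is the identity on $N$ and each
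component of $N$ meets $K$. Let $F\subset K$ be a finite set that meets
every component of $N$.

Apply Lemma~\ref{closing} to $g$, $K$ and $F$. Take $\epsilon$ so small
that $N$ contains the $\epsilon$-neighborhood of $K$ and $g$ moves each
point of $N$ more than $\epsilon$. We obtain $m$, $P$ and $\phi$. The map
$g'=\phi g$ preserves $P$, and $\Fix(g')=L$. Each $h_i$ fixes $P$
pointwise.

Since $\phi$ is supported in $N$, it commutes with $h_i'$. Therefore
\begin{equation}\label{commute}
g'h_i=\phi h_ig\ \simeq\ \phi h_i'g=h_i'\phi g\ \simeq\ h_i\phi g=h_ig',
\end{equation}
by way of the isotopies $\phi h_{i,t}g$ and $h_{i,1-t}\phi g$. Both are
rel $P\cup L$, because $g$ and $\phi g$ map $P$ into $K$ and fix $L$.
So $h_1,\dots,h_{n-1},g'$ generate an abelian subgroup of
$\MCG(S^2,P^+)$, whose only fixed point in $P^+$ is $\infty$.

Proposition~\ref{finite} now provides lifts to the universal cover
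$\pi:D\to\R^2\setminus P$. The $\ti h_i$ commute, and so define an
action $\ti H$ of $H$ on $D$. Lifting \eqref{commute} shows that
$\ti g'\ti h_i=\ti h_i\ti g'$ on the $\ti H$-invariant set
$\pi^{-1}(L)$. It follows that
\[
Y=\Fix(\ti g')\subset\pi^{-1}(L)
\]
is $\ti H$-invariant.

\medskip\noindent{\bf Step 2.} {\em Covering $\Fix(\ti H)$ by unbounded
sets.} Put $N^*=g^m(N)$. This subsurface misses $L$ and contains $K$ in
its interior, and each of its components contains a point of $P$. The
isotopy $g^mh_{i,t}g^{-m}$ is rel $K\cup L$, and joins $h_i$ to a map
$k_i$ that is the identity on $N^*$. Its lift is an isotopy from
$\ti h_i$ to $\ti k_i$ that is rel $\Fix(\ti H)\cup Y$.

Let $Z$ be the union of those components of $\pi^{-1}(N^*\setminus P)$
that meet $\Fix(\ti H)$. It is a subsurface of $D$, closed as a subset,
that contains $\Fix(\ti H)$ and misses $Y$. It has two further
properties.
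\begin{itemize}
\item Every component of $Z$ is non-compact, since it covers a component
of $N^*\setminus P$.
\item Each $\ti k_i$ is the identity on $Z$, since it covers the
identity there and fixes a point in every component.
\end{itemize}

Consider the generator given by Proposition~\ref{finite}(2). If it is
the class of $h_i$, then $\Fix(\ti h_i)$ and $\Fix(\ti k_i)$ are
non-empty and compact. The first set is $\ti H$-invariant, so
$\Fix(\ti H)\ne\emptyset$ by $B_{n-1}$. Then the second set contains the
non-compact closed set $Z$, which is impossible. Hence the generator is
the class of $g'$, and $Y$ is non-empty and compact.

\medskip\noindent{\bf Step 3.} {\em Removing $\Fix(\ti H)$.}
Let $E$ be a component of $D\setminus Z$ that meets $Y$. It is simply
connected, because $Z$ together with the point at infinity of $D$ is
connected. Each $\ti k_i$ preserves $E$. This is clear if $Z$ is empty.
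Otherwise $\ti k_i$ preserves $D\setminus Z$ and fixes a frontier point
of $E$, near which $D\setminus Z$ is a half disk contained in $E$. As
$\ti h_i=\ti k_i$ on $Y$, the compact set $Y\cap E$ is invariant under
every $\ti k_i$ and $\ti h_i$.

Let $U$ be the component of $D\setminus\Fix(\ti H)$ containing $E$. It
is preserved throughout the isotopy from $\ti k_i$ to $\ti h_i$. Lift
$E$ homeomorphically to a subset $\hat E$ of the universal cover
$\hat U$, and let $\hat Y\subset\hat E$ be the corresponding copy of
$Y\cap E$. The lift of $\ti k_i$ that preserves $\hat E$ also preserves
$\hat Y$. Lifting the isotopy, which is rel $Y$, gives a lift $\hat h_i$
of $\ti h_i$ that preserves $\hat Y$. A commutator of two of the
$\hat h_i$ is a covering translation that preserves $\hat Y$. It is
trivial, since $\hat Y$ projects injectively.

Thus $H$ acts on the plane $\hat U$ and preserves the non-empty compact
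set $\hat Y$. A global fixed point would project to a point of
$U\cap\Fix(\ti H)$, which is empty. This contradicts $B_{n-1}$.
\end{proof}

\begin{lemma}\label{orbit}
$A_n$ implies $B_n$. It also implies that every action of $\Z^n$ on
$S^2$ has an orbit with at most two points.
\end{lemma}

\begin{proof}
Let $G=\Z^n$ act on $S=S^2$, or on $S=\R^2$ with a non-empty compact
invariant set. We first find a finite orbit. Let $C\subset S$ be a
compact minimal set, and suppose that it is infinite. By minimality, an
element of $G$ that fixes one point of $C$ fixes them all. So the
squares of the generators cannot all have fixed points in $C$. By
Lemma~\ref{tight exists}, some $e\in G$ has a tight class rel $C^+$. The
group $G$ permutes the finitely many tight classes of $e$, so the
stabilizer $G_1$ of one of them has finite index. It contains $e$ and is
isomorphic to $\Z^n$. By Lemma~\ref{tight}, $G_1$ lifts to the universal
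cover of a component of $S\setminus C$, and the lift of $e$ has a
non-empty compact fixed set. By $A_n$ the lifted action has a global
fixed point, whose projection has a finite $G$-orbit.

Now let $P\subset S$ be a finite orbit. We may assume that $|P|\ge2$ if
$S=\R^2$, and that $|P|\ge3$ if $S=S^2$. Apply Proposition~\ref{finite}
to the image of $G$ in $\MCG(S^2,P^+)$. It gives a subgroup
$G_0\cong\Z^n$, equal to $G$ if $S=\R^2$ and of index at most two if
$S=S^2$, that lifts to the universal cover of $S\setminus P$ so that
some element has a non-empty compact fixed set. By $A_n$, the group
$G_0$ has a global fixed point.
\end{proof}

\section{Proof of Theorem~\ref{sphere}}

If $G$ has a global fixed point, then $w$ vanishes on $G$ by
Lemma~\ref{w zero}. It remains to show that $G$ always has an orbit with
at most two points, and that it has a global fixed point if $w$
vanishes.

Suppose first that $G$ is finitely generated. Since $A_n$ holds for all
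$n$, Lemma~\ref{orbit} gives an orbit with at most two points. If this
orbit has two points and $w$ vanishes, then Lemma~\ref{two points} and
$A_n$ give a global fixed point in $\ti\A$, and hence in $S^2$.

For general $G$, let $r=1$ if $w$ vanishes on $G$ and $r=2$ otherwise.
For each finitely generated subgroup $G'$, let $X(G')$ be the set of
points whose $G'$-orbit has at most $r$ elements. These sets are closed,
and we have just seen that they are non-empty. They have the finite
intersection property, because
$X(G')\cap X(G'')\supset X(\langle G',G''\rangle)$. So some point lies in
all of them. Its $G$-orbit has at most $r$ elements, and its stabilizer
has index at most $r$. \qed

\begin{thebibliography}{99}

\bibitem{BFLM} F. B\'eguin, S. Firmo, P. Le Calvez and T. Miernowski,
{\em Des points fixes communs pour des diff\'eomorphismes de $S^2$ qui
commutent et pr\'eservent une mesure de probabilit\'e}, J. Inst. Math.
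Jussieu {\bf 12} (2013); arXiv:1107.0817.

\bibitem{Be} L. Bers, {\em An extremal problem for quasiconformal
mappings and a theorem by Thurston}, Acta Math. {\bf 141} (1978),
73--98.

\bibitem{BLM} J. Birman, A. Lubotzky and J. McCarthy, {\em Abelian and
solvable subgroups of the mapping class group}, Duke Math. J. {\bf 50}
(1983), 1107--1120.

\bibitem{Bon} C. Bonatti, {\em Un point fixe commun pour des
diff\'eomorphismes commutants de $S^2$}, Ann. of Math. {\bf 129} (1989),
61--69.

\bibitem{Br} L. E. J. Brouwer, {\em Beweis des ebenen
Translationssatzes}, Math. Ann. {\bf 72} (1912), 37--54.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, {\em Travaux de
Thurston sur les surfaces}, Ast\'erisque {\bf 66--67} (1979).

\bibitem{FH} J. Franks and M. Handel, {\em Periodic points of
Hamiltonian surface diffeomorphisms}, Geom. Topol. {\bf 7} (2003),
713--756.

\bibitem{FHP} J. Franks, M. Handel and K. Parwani, {\em Fixed points of
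abelian actions on $S^2$}, Ergodic Theory Dynam. Systems {\bf 27}
(2007), 1557--1581; arXiv:math/0509574.

\bibitem{Ga} J.-M. Gambaudo, {\em Periodic orbits and fixed points of a
$C^1$ orientation-preserving embedding of $D^2$}, Math. Proc. Cambridge
Philos. Soc. {\bf 108} (1990), 307--310.

\bibitem{Ha} M. Handel, {\em Commuting homeomorphisms of $S^2$},
Topology {\bf 31} (1992), 293--303.

\bibitem{JG} B. Jiang and J. Guo, {\em Fixed points of surface
diffeomorphisms}, Pacific J. Math. {\bf 160} (1993), 67--89.

\bibitem{Ke} S. Kerckhoff, {\em The Nielsen realization problem}, Ann.
of Math. {\bf 117} (1983), 235--265.

\bibitem{Kn} H. Kneser, {\em Die Deformationss\"atze der einfach
zusammenh\"angenden Fl\"achen}, Math. Z. {\bf 25} (1926), 362--372.

\bibitem{Mc} J. McCarthy, {\em Normalizers and centralizers of
pseudo-Anosov mapping classes}, preprint (1982).

\bibitem{Ri} J. Rib\'on, {\em Fixed points of nilpotent actions on
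$\mathbb S^2$}, Ergodic Theory Dynam. Systems {\bf 36} (2016);
arXiv:1208.4510.

\bibitem{Sm} S. Smale, {\em Diffeomorphisms of the 2-sphere}, Proc.
Amer. Math. Soc. {\bf 10} (1959), 621--626.

\bibitem{Th} W. Thurston, {\em On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. {\bf 19} (1988),
417--431.

\end{thebibliography}
\end{document}
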